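\documentclass[10pt]{article}
\usepackage[english]{babel}
\usepackage{amssymb,amsfonts,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\e}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\R}{\mathbb R}
\newcommand{\dV}{\,d\mathcal V}
\newcommand{\G}{\mathcal G}
\DeclareMathOperator{\di}{div}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\supp}{supp}

\title{Almost monotonicity for the Allen-Cahn equation\\
in Riemannian manifolds, by integration by parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We give a short proof of the local almost monotonicity formula of Pisante and Punzo for the parabolic Allen-Cahn equation in a Riemannian manifold. A weighted Bochner identity shows that the positive part of the discrepancy is absorbed by the dissipation term already present in the formula. Hence no pointwise bound on the discrepancy and no maximum principle are needed. The proof applies to every nonnegative potential, and it is uniform down to the initial time for general initial conditions.
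\end{abstract}

\section{Introduction}

Let $(M,g)$ be a complete $N$-dimensional Riemannian manifold without boundary, and let $\e>0$. We study solutions of the Allen-Cahn equation
\begin{equation}\label{ac}
\pa_t u^\e=\Delta u^\e-\frac1{\e^2}f(u^\e)\quad\text{in } M\times(0,\infty),
\end{equation}
which are always understood to be smooth for $t>0$ and continuous up to $t=0$. About the nonlinearity we only assume that
\begin{equation}\label{F}
f=F',\qquad F\in C^\infty(\R),\qquad F\ge0 .
\end{equation}
This includes the double well potentials of \cite{PP}, such as $F(u)=\frac12(1-u^2)^2$. We write $F_\e:=F/\e^2$, $f_\e:=f/\e^2$ and
\[
E^\e:=\tfrac12|\nabla u^\e|^2+F_\e(u^\e),\qquad
P^\e:=\tfrac12|\nabla u^\e|^2-F_\e(u^\e).
\]
The \emph{energy measure} is $d\mu^\e_t:=\e E^\e\dV$, where $d\mathcal V$ is the volume element, and the \emph{discrepancy} is the function $\xi^\e:=\e P^\e$.

We first recall the Euclidean situation. Fix $y\in\R^N$ and $s>0$, and let $\tau:=s-t$ and $\psi:=\tau^{-(N-1)/2}e^{-|x-y|^2/4\tau}$. Ilmanen \cite{Ilm1} found the following counterpart of Huisken's monotonicity formula \cite{Hui}:
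\begin{equation}\label{ilm}
\frac d{dt}\int\psi\,d\mu^\e_t=\frac1{2\tau}\int\psi\,\xi^\e\,dx
-\e\int\psi\Big(\pa_tu^\e+\frac{\langle\nabla\psi,\nabla u^\e\rangle}{\psi}\Big)^2dx .
\end{equation}
For well prepared data he showed by the maximum principle that $\xi^\e\le0$, in the spirit of Modica's estimate \cite{Mod}. Then the right hand side is nonpositive. Soner \cite{Son} treated general data by a pointwise gradient estimate for $t>0$, and Sun \cite{Sun} carried both results over to a class of closed manifolds.

Pisante and Punzo \cite{PP} obtained a local version in manifolds with Ricci curvature bounded from below. They consider double well potentials and uniformly bounded solutions such that, for each compact $K\subset M$ and each $T>0$,
\begin{equation}\label{en}
\overline C(K,T):=\sup_{\e}\sup_{0<t<T}\mu^\e_t(K)<\infty .
\end{equation}
With $d(x):=d(x,y)$ and a cut-off function $\hat\zeta$, set
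\begin{equation}\label{kernel}
\phi(x,t):=\hat\zeta(d^2(x))\,(s-t)^{-\frac{N-1}2}e^{-\frac{d^2(x)}{4(s-t)}},
\qquad \G(t):=\int_M\phi\,d\mu^\e_t .
\end{equation}
Their main result \cite[Theorem 5.8]{PP} is the \emph{local almost monotonicity formula}
\begin{equation}\label{mono}
\G'(t)\le\frac{C_3}{\sqrt{s-t}}\,\G(t)+C_4+\frac{C_5}{\sqrt{s-t}}\qquad(0\le t<s),
\end{equation}
with constants independent of $\e$, together with its integrated form: for $0\le t_0<t<s$,
\begin{equation}\label{gron}
\G(t)\le e^{\frac{C_3}2(\sqrt{s-t_0}-\sqrt{s-t})}
\Big[\G(t_0)+C_4(t-t_0)+C_5\big(\sqrt{s-t_0}-\sqrt{s-t}\big)\Big].
\end{equation}
They discard the square in \eqref{ilm}, and most of their work goes into proving that
\begin{equation}\label{disc}
\limsup_{\e\to0^+}\,\sup_D\,\xi^\e\le0\qquad\text{for each compact } D\subset M\times(0,\infty).
\end{equation}
For general data this is done by iterating a refinement of a maximum principle argument of Hutchinson and Tonegawa \cite{HT}. A bound up to $t=0$ is proved for well prepared data, by a second argument based on a curvature dependent one-dimensional profile.

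In this paper we keep the square, and we show that it dominates the discrepancy term. In the setting of \eqref{ilm} the inequality is
\begin{equation}\label{idea}
\frac1{\tau}\int\psi\,(\xi^\e)_+\,dx\le
\e\int\psi\Big(\Delta u^\e-f_\e(u^\e)+\frac{\langle\nabla\psi,\nabla u^\e\rangle}{\psi}\Big)^2dx .
\end{equation}
It is a statement at a fixed time, which does not use the equation, and it comes from computing the divergence of one vector field (Proposition \ref{key}). It yields \eqref{mono} and \eqref{gron} with $C_5=0$, for all initial conditions and down to $t=0$ (Theorem \ref{main}). We need neither a uniform bound on $u^\e$, nor a global bound on the Ricci curvature, nor any information on the wells of $F$.

The ingredients of Proposition \ref{key} are classical. For $F\equiv0$ it is the integrated Bochner inequality of Lichnerowicz and Bakry-\'Emery \cite{BE}. The vector field is a multiple of the one behind Reilly's formula \cite{Rei}, and the Hessian is estimated as in \cite{Mod}. The closest earlier results that we know are the unweighted integral estimates of $(\xi^\e)_+$ in terms of the $L^2$ norm of $\Delta u^\e-f_\e(u^\e)$. These are due to Chen \cite{Chen}, to R\"oger and Sch\"atzle \cite{RS} and, with the rate $O(\e)$, to Freguglia and Inversi \cite{FI}. What matters here is the Gaussian weight, with an explicit constant and no remainder, and we have not found \eqref{idea} in the literature. The energy identity and the estimates of the kernel in Section \ref{sec:bounds} follow \cite{Ilm1} and \cite{PP}; we prove them again.

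The proof of Theorem \ref{main} is complete at the end of Subsection \ref{sub:mono}. In Subsection \ref{sub:exact} we deduce exact monotonicity for arbitrary data in the settings of \cite{Ilm1} and \cite{Sun}. Although \eqref{disc} is no longer needed, it has its own interest, and Section \ref{sec:point} gives a short independent proof of it, with the rate $O(\e)$.

\section{Preliminaries from Differential Geometry}

Let $K\subset M$ be compact. Fix a finite $R_0$ with $0<R_0\le\frac12\inf_{y\in K}\inj(y)$, and let $K':=\{x\in M: d(x,K)\le R_0\}$. For $y\in K$ and $d=d(\cdot,y)\le R_0$ we have
\begin{equation}\label{hess}
|\nabla d^2|^2=4d^2,\qquad \big|\tfrac12\Hess d^2-g\big|\le Cd^2,
\end{equation}
with $C$ independent of $y$. Indeed, in normal coordinates at $y$ one has $d^2=|x|^2$ and $\frac12(\Hess d^2)_{ij}=\delta_{ij}-\Gamma^k_{ij}x^k$, while $g_{ij}=\delta_{ij}+O(|x|^2)$ and $\Gamma^k_{ij}=O(|x|)$, uniformly for $y\in K$.

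For a nonnegative function $\phi\in C^2(M)$ define
\[
Q_\phi:=-\phi\Hess\log\phi=\frac{d\phi\otimes d\phi}{\phi}-\Hess\phi
\quad\text{in }\{\phi>0\},
\]
and $Q_\phi:=0$ in $\{\phi=0\}$. If $\phi$ has compact support, then $|\nabla\phi|^2\le2\phi\max|\Hess\phi|$, by Taylor's formula along the geodesic with initial velocity $-\nabla\phi$. Hence
\begin{equation}\label{Qbound}
|Q_\phi|\le C(N)\max|\Hess\phi| .
\end{equation}
We shall also use that the derivatives of a Lipschitz vector field vanish almost everywhere on its zero set.

Finally, in $\{\phi>0\}$ let $Lu:=\phi^{-1}\di(\phi\nabla u)=\Delta u+\langle\nabla\log\phi,\nabla u\rangle$. For smooth $u$ the weighted Bochner formula \cite{BE} reads
\[
\tfrac12L|\nabla u|^2=|\Hess u|^2+\langle\nabla u,\nabla Lu\rangle+(\Ric-\Hess\log\phi)(\nabla u,\nabla u).
\]
Subtracting $\phi^{-1}\di(\phi\,Lu\,\nabla u)=(Lu)^2+\langle\nabla u,\nabla Lu\rangle$, we see that the vector field $Y:=\Hess u(\nabla u)-(Lu)\nabla u$ satisfies
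\begin{equation}\label{boch}
\di(\phi Y)=\phi\big(|\Hess u|^2-(Lu)^2\big)+(Q_\phi+\phi\Ric)(\nabla u,\nabla u).
\end{equation}

\section{Integral control of discrepancy}

The next proposition replaces all the pointwise estimates on the discrepancy. We write $\nu:=\nabla u/|\nabla u|$ where $\nabla u\neq0$.

\begin{proposition}\label{key}
Let $W\in C^\infty(\R)$ and $\phi\in C^2_c(M)$ be nonnegative, and let $u\in C^\infty(M)$. Set $P:=\frac12|\nabla u|^2-W(u)$ and $h:=Lu-W'(u)$. Then
\begin{equation}\label{keyineq}
2\int_{\{P>0\}}P\,(Q_\phi+\phi\Ric)(\nu,\nu)\dV\le\int_{\{\phi>0\}}\phi\,h^2\dV .
\end{equation}
\end{proposition}

\begin{proof}
Adding a constant $\delta>0$ to $W$ does not change $h$, and by \eqref{Qbound} the left hand side is continuous as $\delta\to0$. So we may assume that $W>0$.

In the open set $U:=\{P>0,\ \phi>0\}$ define
\[
\theta:=\frac P{|\nabla u|^2}\in\big(0,\tfrac12\big],\qquad a:=\Hess u(\nu),\qquad b:=a-(Lu)\nu .
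\]
Then $Y=|\nabla u|\,b$, $\ \nabla P=|\nabla u|(b+h\nu)$ and $\nabla|\nabla u|^2=2|\nabla u|\,a$. Therefore
\[
\langle\nabla\theta,Y\rangle=|b|^2+h\langle\nu,b\rangle-2\theta\langle a,b\rangle .
\]
On the other hand,
\[
|\Hess u|^2-(Lu)^2\ge|a|^2-|a-b|^2=2\langle a,b\rangle-|b|^2 .
\]
We insert these two relations and \eqref{boch} in $\di(\theta\phi Y)=\phi\langle\nabla\theta,Y\rangle+\theta\di(\phi Y)$. The terms in $\langle a,b\rangle$ cancel and, since $1-\theta\ge\frac12$, we obtain in $U$
\begin{equation}\label{div}
\begin{split}
\di(\theta\phi Y)&\ge\phi\big[(1-\theta)|b|^2+h\langle\nu,b\rangle\big]+P\,(Q_\phi+\phi\Ric)(\nu,\nu)\\
&\ge-\tfrac12\phi h^2+P\,(Q_\phi+\phi\Ric)(\nu,\nu).
\end{split}
\end{equation}

It remains to integrate. Since $W>0$, we have $P<0$ near the critical points of $u$, so $P_+/|\nabla u|^2$, extended by zero at those points, is locally Lipschitz in $M$. The field
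\[
\phi Y=\phi\Hess u(\nabla u)-\big(\phi\Delta u+\langle\nabla\phi,\nabla u\rangle\big)\nabla u
\]
is of class $C^1_c(M)$ and vanishes in $\{\phi=0\}$. Their product is thus a compactly supported Lipschitz field, equal to $\theta\phi Y$ in $U$ and to zero elsewhere. Hence $\int_U\di(\theta\phi Y)\dV=0$, and \eqref{keyineq} follows from \eqref{div}.
\end{proof}

\section{Uniform energy bounds}\label{sec:bounds}

From now on we drop the index $\e$ from $u^\e$, $E^\e$ and $P^\e$.

\subsection{Local almost monotonicity formula}\label{sub:mono}

Proposition \ref{key} gives a Brakke type inequality in which the discrepancy has the good sign.

\begin{lemma}\label{brakke}
Assume \eqref{F} and let $u$ solve \eqref{ac}. Let $0\le\phi\in C^{2,1}(M\times(0,s))$, with $\phi(\cdot,t)$ supported in a fixed compact set on which $\Ric\ge-\kappa g$, $\kappa\ge0$. Suppose that $Q_\phi\le q\,g$, where $q(\cdot,t)\ge0$ is bounded, measurable and compactly supported. Then, for $0<t<s$,
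\begin{equation}\label{brineq}
\frac d{dt}\int_M\phi\,d\mu^\e_t\le\int_M\big(\pa_t\phi+\Delta\phi+q+2\kappa\phi\big)\,d\mu^\e_t-\int_Mq\,|\xi^\e|\dV .
\end{equation}
\end{lemma}

\begin{proof}
Equation \eqref{ac} gives
\begin{gather*}
\pa_tE=\di(\pa_tu\,\nabla u)-(\pa_tu)^2,\\
\di\big(E\nabla\phi-\langle\nabla\phi,\nabla u\rangle\nabla u\big)
=E\Delta\phi-\Hess\phi(\nabla u,\nabla u)-\pa_tu\,\langle\nabla\phi,\nabla u\rangle .
\end{gather*}
Multiply the first identity by $\phi$, add the second one and integrate by parts. This shows that $\frac d{dt}\int_M\phi E\dV$ equals
\[
\int_M\Big\{(\pa_t\phi+\Delta\phi)E-\Hess\phi(\nabla u,\nabla u)-2\pa_tu\,\langle\nabla\phi,\nabla u\rangle-\phi(\pa_tu)^2\Big\}\dV .
\]
In $\{\phi=0\}$ we have $\nabla\phi=0$, and so $\Hess\phi=0$ almost everywhere. In $\{\phi>0\}$ we complete the square, noting that $\pa_tu+\langle\nabla\log\phi,\nabla u\rangle=Lu-f_\e(u)=:h$. Thus
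\[
\frac d{dt}\int_M\phi E\dV=\int_M\big\{(\pa_t\phi+\Delta\phi)E+Q_\phi(\nabla u,\nabla u)\big\}\dV-\int_{\{\phi>0\}}\phi h^2\dV .
\]
By Proposition \ref{key} with $W=F_\e$, the right hand side is at most
\[
\int_M\Big\{(\pa_t\phi+\Delta\phi)E+\big(|\nabla u|^2-2P_+\big)Q_\phi(\nu,\nu)+2\kappa\phi P_+\Big\}\dV ,
\]
where $\nu$ is any unit vector if $\nabla u=0$. Now $|\nabla u|^2-2P_+=E-|P|\ge0$, so we may replace $Q_\phi(\nu,\nu)$ by $q$. Since $P_+\le E$, multiplication by $\e$ gives \eqref{brineq}.
\end{proof}

We can now prove the main result. Let $K$, $R_0$, $K'$ be as in Section 2, and let $\hat\zeta\in C^2([0,\infty);[0,1])$ be equal to $1$ in $[0,R_0^2/4]$ and to $0$ in $[R_0^2,\infty)$.

\begin{theorem}\label{main}
There is a constant $C_*>0$, depending only on $(M,g)$, $K$, $R_0$ and $\|\hat\zeta\|_{C^2}$, with the following property. Assume \eqref{F}, let $\e>0$, $y\in K$, $s>0$, let $u$ solve \eqref{ac}, and define $\G$ by \eqref{kernel}. Then
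\begin{equation}\label{sharp}
\G'(t)\le\frac{C_*}{\sqrt{s-t}}\,\G(t)+C_*\,\mu^\e_t(K')\qquad\text{for all }0<t<s .
\end{equation}
If \eqref{en} holds and $s\le T$, then \eqref{mono} holds for all $0\le t<s$ and \eqref{gron} holds for all $0\le t_0<t<s$, with
\[
C_3=4C_*,\qquad C_4=C_*\overline C(K',T),\qquad\text{and any } C_5\ge0 .
\]
At $t=0$ the derivative in \eqref{mono} is the upper right derivative.
\end{theorem}

When the energy bound \eqref{en} is uniform in $T$, as it is for the initial conditions considered in \cite{PP}, none of the constants depends on $s$.

\begin{proof}
We denote by $C$ constants with the same dependence as $C_*$. Write $\tau:=s-t$ and $\phi=\zeta\eta$, where $\zeta:=\hat\zeta(d^2)$ and $\eta:=\tau^{-(N-1)/2}e^{-d^2/4\tau}$. By \eqref{hess}, in $\{d\le R_0\}$,
\[
Q_\eta=\frac{\eta}{4\tau}\Hess d^2\le\frac{1+Cd^2}{2\tau}\,\eta\,g,\qquad
(\pa_t+\Delta)\eta=\frac{N-1-\frac12\Delta d^2}{2\tau}\,\eta\le\frac{-1+Cd^2}{2\tau}\,\eta .
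\]
The derivatives of $\zeta$ and the tensor $Q_\zeta$ are bounded, by \eqref{Qbound}. They vanish outside $\{R_0/2\le d\le R_0\}$, and in this set $\eta+|\nabla\eta|\le C$ for all $\tau>0$. Since $Q_\phi=\zeta Q_\eta+\eta Q_\zeta$, Lemma \ref{brakke} applies with
\[
q:=\frac{1+Cd^2}{2\tau}\,\phi+C\,\mathbf 1_{K'}
\]
and with $\kappa$ such that $\Ric\ge-\kappa g$ in $K'$. The terms $\pm\phi/2\tau$ cancel, and we are left with
\begin{equation}\label{almost}
\pa_t\phi+\Delta\phi+q+2\kappa\phi\le C\Big(1+\frac{d^2}\tau\Big)\phi+C\,\mathbf 1_{K'} .
\end{equation}
We bound $(1+d^2/\tau)\phi$ in $\{d\le R_0\}$ as follows.
\begin{itemize}
\item If $\tau\le1$ and $d^2\le\sqrt\tau$, it is at most $2\phi/\sqrt\tau$.
\item If $\tau\le1$ and $d^2>\sqrt\tau$, it is at most $(1+R_0^2/\tau)\,\tau^{-(N-1)/2}e^{-1/(4\sqrt\tau)}\le C$.
\item If $\tau>1$, it is at most $1+R_0^2$.
\end{itemize}
So the right hand side of \eqref{almost} is at most $C_*(\phi/\sqrt\tau+\mathbf 1_{K'})$, and \eqref{sharp} follows from \eqref{brineq}.

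Now assume \eqref{en}. Then \eqref{sharp} implies \eqref{mono} for $t>0$. Moreover, Gronwall's inequality gives, for $0<t_0<t<s$,
\[
\G(t)\le e^{2C_*(\sqrt{s-t_0}-\sqrt{s-t})}\big[\G(t_0)+C_4(t-t_0)\big],
\]
which implies \eqref{gron}.

To include the initial time it suffices to know that $\G$ is continuous at $0$: we then let $t_0\to0$ in \eqref{gron}, and obtain \eqref{mono} at $t=0$ from the mean value theorem. Continuity is a standard fact. By \eqref{en} and lower semicontinuity, $u(\cdot,0)\in H^1_{loc}(M)$. If $\chi$ is a smooth cut-off function supported in a coordinate ball $B$, then $\chi u$ has initial value in $H^1_0(B)$, and $(\pa_t-\Delta)(\chi u)\in L^2(B\times(0,s))$ by \eqref{en}. Linear parabolic regularity \cite[\S7.1.3 and \S5.9.2]{Ev} then gives $\chi u\in C([0,s];H^1_0(B))$. As $u$ is continuous up to $t=0$, so is $\G$.
\end{proof}

\subsection{Formulas without error terms}\label{sub:exact}

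In two cases Lemma \ref{brakke} gives exact monotonicity. Assume \eqref{F}, and let $\tau=s-t$.

Suppose first that $M$ is closed, with nonnegative sectional curvature and parallel Ricci tensor. Let $H$ be its heat kernel and $\psi:=\sqrt\tau\,H(\cdot,y,\tau)$. Hamilton's matrix Harnack inequality \cite{Ham} states that $\Hess\log H\ge-g/2\tau$. So we may take $\phi=\psi$, $q=\psi/2\tau$ and $\kappa=0$. Since $\pa_t\psi+\Delta\psi+q=0$, we get, for $0<t_0<t_1<s$,
\begin{equation}\label{exact}
\int_M\psi\,d\mu^\e_{t_1}+\int_{t_0}^{t_1}\!\!\int_M\frac{\psi\,|\xi^\e|}{2(s-t)}\dV\,dt\le\int_M\psi\,d\mu^\e_{t_0} .
\end{equation}

The same inequality holds in $\R^N$, with $\psi$ as in \eqref{ilm}, whenever $\sup_t\mu^\e_t(\R^N)<\infty$. Indeed, $Q_\psi=\psi g/2\tau$ and $\pa_t\psi+\Delta\psi=-\psi/2\tau$. We apply Lemma \ref{brakke} to $\chi(x/R)\psi$, where $\chi$ is a cut-off function equal to $1$ near the origin. The error terms are $O(1/R)$ uniformly in $\R^N\times[t_0,t_1]$, and we let $R\to\infty$.

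Thus the monotonicity formulas of \cite{Ilm1} and \cite[Theorem 3.3]{Sun} hold for each fixed $\e$ without the assumption that $\xi^\e\le0$ at the initial time.

\section{Asymptotic control of discrepancy for general initial conditions}\label{sec:point}

This section is not used in the proof of Theorem \ref{main}. We recover \eqref{disc}, that is \cite[Proposition 3.4]{PP}, in a stronger form. In addition to \eqref{F} we assume the following, all of which is implied by the hypotheses of \cite{PP}: $F$ is even and, for some $c>0$,
\begin{equation}\label{wells}
F>0\ \text{ in }[0,1),\qquad f\le0\ \text{ in }[0,1],\qquad f(u)\ge c(u-1)\ \text{ for }u\ge1 .
\end{equation}
In particular $f(\pm1)=0$.

\begin{proposition}\label{point}
Assume that $F$ is even and satisfies \eqref{F} and \eqref{wells}. Let $u$ solve \eqref{ac}, with $|u|\le k_0$. Then for each compact $D\subset M\times(0,\infty)$ we have $\xi^\e\le C\e$ in $D$, where $C$ depends only on $(M,g)$, $D$, $F$ and $k_0$.
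\end{proposition}

As in \cite{HT} and \cite{PP}, we compare $P$ with a concave function of $u$, and the first step below is a variant of \cite[Lemma 3.5]{PP}. We avoid the iteration by localizing in the manner of Li and Yau \cite{LY}.

\begin{proof}
Write $\mathcal L:=\Delta-\pa_t$ and $w:=f_\e(u)=\mathcal Lu$.

\emph{Step 1.} Let $S\subset M\times(0,\infty)$ be compact, and let $\chi\in C_c^\infty(M\times(0,\infty);[0,1])$ be equal to $1$ in $S$. The function $v:=u-1-k_0(1-\chi)$ is negative where $\chi=0$. At a positive maximum of $v$ we have $u-1\ge v>0$, so $0\ge\mathcal Lv\ge c\,v/\e^2-C$. Hence $u\le1+C\e^2$ in $S$, and the same holds for $-u$. It follows that
\begin{equation}\label{out}
|w|\le C\quad\text{in } S\cap\{|u|>1\}.
\end{equation}

\emph{Step 2.} Now take $\chi$ equal to $1$ in $D$, and use \eqref{out} with $S=\supp\chi$. Let $B:=1+k_0^2-u^2\in[1,1+k_0^2]$ and $m:=\max(\chi^2P/B)$. It suffices to show that $m\le C$, so assume $m\ge1$. In $\{\chi>0\}$ set $\delta:=m/\chi^2$. Then
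\[
\delta\ge m,\qquad|\nabla\delta|\le C\delta^{3/2}/\sqrt m,\qquad|\mathcal L\delta|\le C\delta^2/m .
\]
The function $P-\delta B$ attains its maximum $0$ at some point of $\{\chi>0\}$, and we compute at that point. There $p:=|\nabla u|$ satisfies $p^2\ge2\delta$ and $p^2\ge2F_\e(u)$. From $\nabla P=\nabla(\delta B)$ we get
\[
\Hess u(\nu,\nu)=w+z,\qquad z:=-2\delta u+\frac{B\langle\nabla\delta,\nu\rangle}p,\qquad|z+2\delta u|\le\frac{C\delta}{\sqrt m}.
\]
Using Bochner's formula and $|\Hess u|^2-w^2\ge(w+z)^2-w^2\ge2wz$, we find
\begin{align*}
\mathcal LP&=|\Hess u|^2-w^2+\Ric(\nabla u,\nabla u)\ge-4\delta uw-\frac{C\delta}{\sqrt m}\,(|w|+p^2),\\
\mathcal L(\delta B)&=-2\delta(uw+p^2)+B\mathcal L\delta-4u\langle\nabla\delta,\nabla u\rangle\le-2\delta(uw+p^2)+\frac{C\delta}{\sqrt m}\,p^2 .
\end{align*}
Since $\mathcal L(P-\delta B)\le0$, this yields
\begin{equation}\label{last}
p^2-uw\le\frac C{\sqrt m}\,(p^2+|w|).
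\end{equation}
On the other hand, $p^2+|w|\le C(p^2-uw)$ as soon as $m$ exceeds a fixed constant. Indeed:
\begin{itemize}
\item if $|u|\le\frac12$, then $uw\le0$ and $|w|\le CF_\e(u)\le Cp^2$;
\item if $\frac12<|u|\le1$, then $-uw\ge\frac12|w|$;
\item if $|u|>1$, then $|w|+|uw|\le C$ by \eqref{out}, while $p^2\ge2m$.
\end{itemize}
As $p>0$, comparison with \eqref{last} gives $m\le C$. Thus $P\le C$ and $\xi^\e=\e P\le C\e$ in $D$.
\end{proof}

\end{document}
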